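\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\setlist[enumerate]{label=\normalfont(\roman*)}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
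\newcommand{\frD}{\mathfrak{D}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\mX}{\check{\mathfrak{X}}}
\newcommand{\cX}{\check{X}}

\begin{document}

\title{From Tyurin degenerations to mirror fibrations\\ via constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A theorem of Barrott and Doran states that the mirror of a simple toric
$k$-Tyurin degeneration is fibred by Calabi-Yau subvarieties of codimension $k$,
which are mirror to the deepest stratum. We give a short proof. We write the
fibration in monomials on the central fibre of the mirror, and show that it has
exactly one lift to the Gross-Siebert family for which certain constant terms
vanish. The only cohomology needed for this is that of nef line bundles on toric
varieties.
\end{abstract}

Doran, Harder and Thompson~\cite{DHT} predicted that when a Calabi-Yau variety
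breaks into two pieces meeting along a divisor $D$, its mirror carries a pencil
of mirrors of $D$. Barrott and Doran~\cite{BD} placed this prediction in the
Gross-Siebert program and extended it to deeper degenerations. They work with a
family in two parameters, which joins the given degeneration to a toric one. We
recall the part of their definition that we need. Throughout, $\kk$ is
algebraically closed of characteristic zero and $R=\kk[\![t]\!]$. A Calabi-Yau
variety is a normal proper Gorenstein variety with trivial canonical bundle; for
the stricter convention see Remark~\ref{strict}.

\begin{dfn}\label{tyurin}
Let $\frX\to\cS=\Spec\kk[\![t_0,t_1]\!]$ be proper and flat of relative dimension
$n$, with $\frX$ normal and log structures given by $t_0t_1=0$. It is a
\emph{simple toric $k$-Tyurin degeneration} if the following hold.
\begin{enumerate}
\item Where $t_0\neq0$, the space $\frX$ is regular along $t_1=0$, and this
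  divisor is reduced and snc, with at most $k+1$ components through any point.
  Write $\frZ^j$, $j\in J$, for the closures of its components. For a subset
  $I=\{0,\dots,k\}$ of $J$ the intersection
  $\frD=\frZ^0\cap\dots\cap\frZ^k$ is non-empty and integral.
\item The family is log smooth and saturated outside a closed set containing no
  toric stratum of the central fibre $\frX_0$.
\item The restriction $\frX_\Delta$ to $t_0=t_1$ is a simple toric degeneration
  of Calabi-Yau varieties, in the sense of~\cite[Definitions 1.60, 4.1]{GS1}.
\end{enumerate}
\end{dfn}

The main theorem of~\cite{BD}, ``degenerations to fibrations'', says that the
mirror of $\frX_\Delta$ is fibred by Calabi-Yau subvarieties of codimension $k$,
and that these are mirror to $\frD$ when the degeneration of $\frD$ is simple. We
prove it in the following form.

\begin{thm}\label{main}
Let $\frX\to\cS$ be a simple toric $k$-Tyurin degeneration and let
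$\mX\to\Spec R$ be the Gross-Siebert mirror of $\frX_\Delta$. There is a morphism
$f:\mX\to\PP^{|J|-1}_R$ with the following properties.
\begin{enumerate}
\item The image $Y$ of the generic fibre $\mX_\eta$ has dimension $k$. A general
  fibre of $\mX_\eta\to Y$ is a Calabi-Yau subvariety of codimension $k$, smooth
  if $\mX_\eta$ is smooth.
\item Over a Zariski dense set of points of $Y$, the fibre is the generic fibre
  of a toric degeneration $\frF\subset\mX$ whose intersection complex is the dual
  intersection complex of $\frD$. If the degeneration of $\frD$ is simple, then
  $\frF$ is a divisorial smoothing of a log Calabi-Yau space mirror to it.
\end{enumerate}
\end{thm}

In particular $Y=\PP^k$ when there are just $k+1$ components, and a classical
Tyurin degeneration gives a pencil.

The proof in~\cite{BD} smooths one fibre together with the ambient space. It
builds a Batalin-Vilkovisky algebra for the pair, proves a Hodge-to-de-Rham
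degeneration by reduction to characteristic $p$, solves a Maurer-Cartan equation
following~\cite{CLM,FFR}, and finally moves the smoothed subvariety in a family.
Fibrations on smooth varieties are known to deform when
$H^2(\cO)=0$~\cite{Kollar,BDF}, but those theorems do not apply to a reducible
central fibre.

We deform the map itself. Every cell of the dual intersection complex has a
standard simplex as a Minkowski summand, and these simplices define a monomial
map on the central fibre of the mirror (Section~1). The constant term of a
Laurent polynomial is unchanged by wall crossing. On each toric stratum a
deformation of the map is determined, freely and uniquely, by a few constant
terms. If we set these to zero on every component, then uniqueness forces the
results to agree where components meet (Section~2). The fibres are then read off
from toric local models (Section~3).

Several ingredients have precedents. The monomial map extends the fibration of an
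open set over $\GG_m^k$ in~\cite[\S1]{BD}, and a version of it appears
in~\cite[\S3]{BD}. Our two constant term functionals are algebraic forms of the
period over the vanishing torus and of the complex Ronkin function used by Ruddat
and Siebert~\cite{RS}, whose period computation rests on the same property of
walls. Our normalisation is modelled on that of slab functions in~\cite{GS3}. The
contribution here is to use such a normalisation to lift a morphism.

\subsubsection*{Remarks on scope}

We follow the conventions under which the mirror is constructed in~\cite{GS3}: an
ample line bundle on $\frX_0$ is fixed, and cells do not self-intersect. The
existence of the mirror, recalled as Theorem~\ref{GS}, is the one deep result
used for Theorem~\ref{main}. It concerns $\frX_\Delta$ alone.

By \emph{the} mirror we mean the one with untwisted gluing data. For it we need
no hypothesis on the dimension or cohomology of $\frX$ or $\frD$, so K3 surfaces
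and elliptic or abelian fibres are included. The paper~\cite{BD} also admits
twisted gluing data, for strict Calabi-Yau varieties with vanishing $H^2(\cO)$.
Section~\ref{twist} extends the theorem, in that setting, to the whole connected
family of twists. This supplement borrows a short Hodge-theoretic argument
from~\cite{BDF}. For other components of the group of gluing data, if there are
any, we give only a sufficient condition.

We neither use nor reprove the other results of~\cite{BD}, on smoothing general
pairs and on gluing Landau-Ginzburg models.

\section{From two parameters to a monomial map}

Let $(B,\cP,\varphi)$ be the polarised dual intersection complex of
$\frX_\Delta$. Each cell $\tau\in\cP$ is a lattice polytope, with tangent lattice
$\Lambda_\tau$, and corresponds to a toric stratum $X_\tau\subset\frX_0$. The fan
$\Sigma_\tau$ of $X_\tau$ lies in a lattice $M_\tau$ and has one cone for each
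cell containing $\tau$. The polarisation gives a strictly convex piecewise linear
function $\varphi_\tau$ on it. On the mirror side we write $\cX_\tau$ for the
polarised toric variety with polytope $\tau$, and
$O_\tau=\Spec\kk[\Lambda_\tau]$ for its open orbit.

\begin{dfn}\label{mirror}
A flat projective family $\mX\to\Spec R$ with trivial relative dualising sheaf is
\emph{a mirror} for $(B,\cP,\varphi)$ if the following hold.
\begin{enumerate}[label=(M\arabic*)]
\item The central fibre $\cX_0$ is glued from the $\cX_\tau$ along toric strata,
  as prescribed by $\cP$. The identifications may be twisted by torus elements,
  the \emph{gluing data}.
\item The log singular locus meets each $O_\tau$ in an snc divisor $S_\tau$,
  possibly empty. Let $x\in O_\tau$ be a closed point on exactly $q\geq0$
  branches of $S_\tau$, and let $V$ be their intersection ($V=O_\tau$ if $q=0$).
  Then $\widehat\cO_{\mX,x}\cong\kk[\![Q]\!][\![w_1,\dots,w_d]\!]$, where
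  \[
  Q=\{(m,h_0,\dots,h_q)\in M_\tau\oplus\ZZ^{q+1}\;:\;
  h_0\geq\varphi_\tau(m),\ h_i\geq\psi_i(m)\text{ for }i\geq1\}.
  \]
  Here $t=z^{(0,1,0,\dots,0)}$, the strata through $x$ match the cones of
  $\Sigma_\tau$, and $V$ is the zero locus of the non-constant monomials of $Q$.
  The function $\psi_i$ is piecewise linear on $\Sigma_\tau$. Its kinks are the
  orders of vanishing, along the $i$th branch, of the slab functions defining the
  log structure of $\cX_0$.
\end{enumerate}
\end{dfn}

This spells out the usual notions. Condition (M1) and the case $q=0$ of (M2) say
that $\mX$ is a polarised toric degeneration with \emph{intersection} complex
$(B,\cP,\varphi)$, which is the mirror relation of~\cite{GS1}. For a simple
complex, the rest of (M2) is the condition of being a divisorial
deformation~\cite[Theorem 2.6, Definition 2.7]{GS2}, written in completed local
rings. By (M2), $\mX$ is normal and $\cX_0$ is reduced and Cohen-Macaulay. Since
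$\cX_0$ is also connected, the geometric generic fibre is a Calabi-Yau variety.

Put $R_N=R/(t^{N+1})$ and $\cX_N=\mX\otimes_R R_N$.

\begin{thm}[Gross-Siebert]\label{GS}
The complex $(B,\cP,\varphi)$ has a mirror $\mX$ with untwisted gluing data such
that each $\cX_N$ has the following charts. They reduce to charts of the same
kind on $\cX_{N-1}$, and to the toric coordinates on $\cX_0$.
\begin{enumerate}[label=\normalfont(W\arabic*)]
\item For a maximal cell $\sigma$ there are charts
  $\cO_{\cX_N}(O_\sigma)\cong R_N[\Lambda_\sigma]$. Any two differ by a composite
  of automorphisms
  \[
  \theta:z^m\longmapsto z^m(1+at^bz^p)^{\langle\nu,m\rangle},
  \]
  where $a\in\kk$, $b>0$, $0\neq p\in\Lambda_\sigma$, $\nu\in\Lambda_\sigma^*$
  and $\langle\nu,p\rangle=0$.
\item Let $\rho$ be a common facet of maximal cells $\sigma_+,\sigma_-$. The open
  set $U_\rho=O_{\sigma_+}\cup O_\rho\cup O_{\sigma_-}$ is affine, with ring
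  \[
  R_N[\Lambda_\rho][y_+,y_-]/(y_+y_--t^\kappa h),
  \qquad \kappa>0,\quad h\in R_N[\Lambda_\rho].
  \]
  In one of the charts {\normalfont(W1)}, restriction to $O_{\sigma_\pm}$ is
  $R_N[\Lambda_\rho]$-linear and sends $y_\pm$ to $z^{\zeta_\pm}$, where
  $\zeta_\pm$ generates $\Lambda_{\sigma_\pm}/\Lambda_\rho$.
\end{enumerate}
\end{thm}

This is~\cite[Theorem 1.30]{GS3}. For the charts in this form
see~\cite[\S2.4, Appendix A]{GHS} or~\cite[\S1.1]{RS}, for projectivity
see~\cite[\S4]{GHS}, and for (M2) see~\cite[\S2]{GS2}. The dualising sheaf is
trivialised by the forms $d\log z_1\wedge\dots\wedge d\log z_n$, as $B$ is
orientable in the Calabi-Yau case. From now on $\mX$ is this family.

We now bring in the second parameter. Put
$J_\tau=\{j\in J: X_\tau\subset\frZ^j\}$.

\begin{lem}\label{minkowski}
Each cell is a Minkowski sum $\tau=\tau^0+\tau^1$ of lattice polytopes, where
$\tau^1$ is a standard simplex of dimension at most $k$ with vertices $e_j$
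labelled by $j\in J_\tau$. For a face $\omega\subset\tau$, the summands
$\omega^0,\omega^1$ are the corresponding faces of $\tau^0,\tau^1$, with the same
labels.
\end{lem}

\begin{proof}
Let $x$ be a general point of $X_\tau$ and let $P$ be the stalk at $x$ of the
ghost sheaf of $\frX$. \'Etale locally at $x$, the space $\frX$ is smooth over
$\cS\times_{\mathbb A^2}\Spec\kk[P]$. Regard $t_0,t_1$ as linear functions on the
cone $C_\tau=\Hom(P,\RR_{\geq0})$, which has lattice $N_\tau=\Hom(P,\ZZ)$. By the
definition of the dual intersection complex,
\[
\tau=C_\tau\cap\{t_0=t_1=1\},\qquad \Lambda_\tau=N_\tau\cap\{t_0=t_1=0\}.
\]
The rays of $C_\tau$ correspond to the branches of $t_0t_1=0$ at $x$. The values
of $t_0$ and $t_1$ on a primitive generator are their orders of vanishing along
the branch. No branch lies in $\frX_0$, by flatness, and the divisors $t_i=0$ are
reduced, by saturation. So the pair of values is $(1,0)$ or $(0,1)$. Let $\tau^0$
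and $\tau^1$ be the convex hulls of the generators of the first and second kind.
Then $\tau=\tau^0+\tau^1$.

The cone over $\tau^1$ is the face $t_0=0$ of $C_\tau$. The corresponding stratum
lies on every branch of $t_1=0$, and $t_0\neq0$ on it.
Definition~\ref{tyurin}(i), applied along this stratum, shows that the vertices
of $\tau^1$ are part of a basis of $N_\tau$, that there are at most $k+1$ of
them, and that their branches belong to distinct $\frZ^j$. Finally, for
$\omega\subset\tau$ the cone $C_\omega$ is the face of $C_\tau$ spanned by the
rays whose branches contain $X_\omega$. This gives the last claim.
\end{proof}

Let $\cP_I=\{\tau: J_\tau=I\}$. Since $|J_\tau|\leq k+1$, a cell lies in $\cP_I$
as soon as $J_\tau\supset I$. For such a cell, $e_1-e_0,\dots,e_k-e_0$ are a
basis of a direct summand $\Lambda_I$ of $\Lambda_\tau$. Write $\bar\tau$ for the
projection of $\tau$ along $\Lambda_I$.

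\begin{lem}\label{complexD}
The poset $\cP_I$ is non-empty and connected, as is $\{\tau: j\in J_\tau\}$ for
each $j$. The dual intersection complex $\Sigma(\frD)$ has the cells $\bar\tau$,
$\tau\in\cP_I$, with fans $\Sigma_\tau$ and polarisation $\varphi_\tau$.
\end{lem}

\begin{proof}
Each $\frZ^j\cap\frX_0$ has pure dimension $n$, so is a union of components of
$\frX_0$. Hence $\frD\cap\frX_0$ is a union of strata, namely the $X_\tau$ with
$\tau\in\cP_I$. These sets are non-empty and connected, being closed fibres of
irreducible spaces proper over $\kk[\![t_0]\!]$.

In the local model above, $\frD$ is the closure of the orbit attached to the cone
over $\tau^1$. Its cone is therefore the image of $C_\tau$ modulo
$e_0,\dots,e_k$, and its cell is the slice $t_0=1$ of this image. As
$t_1(e_j)=1$, we have
\[
\Lambda_\tau/\Lambda_I\;\cong\;(N_\tau\cap\{t_0=0\})/\langle e_0,\dots,e_k\rangle,
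\]
which identifies the slice with $\bar\tau$. The fan and the piecewise linear
function depend only on the polarised stratum $X_\tau$.
\end{proof}

\begin{con}
Let $\PP$ be the projective space with coordinates $x_j$, $j\in J$. Define
$f_\tau:\cX_\tau\to\PP$ by
\[
x_j/x_i=z^{e_j-e_i}\quad(i,j\in J_\tau),\qquad x_j=0\quad(j\notin J_\tau).
\]
At a vertex $v=v^0+e_i$ of $\tau$, the vector $e_j-e_i$ points from $v$ to
$v^0+e_j\in\tau$. So $z^{e_j-e_i}$ is regular on the affine chart of $v$, and
$f_\tau$ is a morphism. On the stratum of a face $\omega\ni v$, this monomial
restricts to itself if $v^0+e_j\in\omega$, that is if $j\in J_\omega$, and to zero
otherwise. Thus the $f_\tau$ glue to a morphism
\[
f_0:\cX_0\longrightarrow\PP.
\]
Its image is a union of coordinate subspaces and has dimension $k$.
\end{con}

\section{Deformation of the monomial map}

\subsection{Constant terms}

For $g\in R_N[\Lambda_\tau]$ let $c(g)\in R_N$ be the coefficient of $z^0$. For a
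unit $u\equiv z^m \pmod t$ put
\[
\ell(u)=c\big(\log(z^{-m}u)\big).
\]
The logarithm is a finite sum, and $\ell(uu')=\ell(u)+\ell(u')$.

The ring in (W2) has the $R_N$-basis $z^m$, $z^my_+^r$, $z^my_-^r$, with
$m\in\Lambda_\rho$ and $r>0$. Let $c_\rho$ be the coefficient of $1$ in this
basis. Modulo $t$ it is the constant term of the restriction to $O_\rho$. Put
$\ell_\rho(u)=c_\rho(\log(z^{-m}u))$ when $u\equiv z^m\pmod t$ with
$m\in\Lambda_\rho$.

\begin{lem}\label{invariance}
On $\cO_{\cX_N}(O_\sigma)$ the maps $c$ and $\ell$ are independent of the chart;
call them $c_\sigma$ and $\ell_\sigma$. On $\cO_{\cX_N}(U_\rho)$ we have
$c_{\sigma_\pm}=c_\rho$, and $\ell_{\sigma_\pm}=\ell_\rho$ wherever $\ell_\rho$ is
defined.
\end{lem}

\begin{proof}
Take $\theta$ as in (W1). If $\langle\nu,m\rangle=0$ then $\theta$ fixes $z^m$.
Otherwise $\nu$ is non-zero on every exponent of $\theta(z^m)$, so neither $z^m$
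nor $\theta(z^m)$ has a constant term. Hence $c\circ\theta=c$. For $u\equiv z^m$
it follows that
\[
\ell(\theta u)=\langle\nu,m\rangle\,c\big(\log(1+at^bz^p)\big)
+c\big(\theta\log(z^{-m}u)\big)=\ell(u),
\]
the first term vanishing because $p\neq0$.

On $O_{\sigma_+}$ the elements $z^my_\pm^r$ restrict into
$z^{\pm r\zeta_+}R_N[\Lambda_\rho]$, so they have no constant term for $r>0$.
Thus $c_{\sigma_+}=c_\rho$, and likewise for $\sigma_-$. Apply this to
$\log(z^{-m}u)$ to get the claim for $\ell$.
\end{proof}

First order deformations of $f_0$ are sections of $\cE=f_0^*\Theta_\PP$, which we
view as derivations. On a single stratum they are classified by constant terms.

\begin{lem}\label{stratum}
For every cell $\tau$ we have $H^1(\cX_\tau,\cE)=0$. For
$\xi\in H^0(\cX_\tau,\cE)$ form the following constant terms on $O_\tau$:
\[
\alpha_{ji}=c\big(\xi(x_j/x_i)\big)\quad(i\in J_\tau,\ j\in J\setminus\{i\}),
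\qquad
\beta_{ji}=c\big(\xi\log(x_j/x_i)\big)\quad(i,j\in J_\tau).
\]
Then $\xi\mapsto(\alpha,\beta)$ is a bijection onto the set of all arrays with
$\beta_{li}=\beta_{lj}+\beta_{ji}$.
\end{lem}

\begin{proof}
The line bundle $L=f_\tau^*\cO(1)$ is nef with polytope $\tau^1$, whose only
lattice points are its vertices. So the $x_l$, $l\in J_\tau$, are a basis of
$H^0(L)$. A nef line bundle on a complete toric variety has no higher
cohomology~\cite[Theorem 9.2.3]{CLS}. The Euler sequence
\[
0\to\cO\to L^{\oplus J}\to\cE|_{\cX_\tau}\to0
\]
therefore gives $H^1(\cX_\tau,\cE)=0$, and shows that the sections are
\begin{equation}\label{euler}
\xi=\sum_{j\in J,\ l\in J_\tau}a_{jl}\,x_l\,\partial/\partial x_j,
\end{equation}
with $(a_{jl})$ unique up to adding one constant to all the $a_{ll}$. For
$i\in J_\tau$ and $j\neq i$,
\[
\xi(x_j/x_i)=\sum_l a_{jl}\frac{x_l}{x_i}-\sum_l a_{il}\frac{x_jx_l}{x_i^2}.
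\]
The first sum has constant term $a_{ji}$. The second has none: either $x_j=0$ on
$\cX_\tau$, or its exponents are $e_j+e_l-2e_i\neq0$. So $\alpha_{ji}=a_{ji}$.
Similarly
\[
\xi\log(x_j/x_i)=\sum_l a_{jl}\frac{x_l}{x_j}-\sum_l a_{il}\frac{x_l}{x_i}
\]
gives $\beta_{ji}=a_{jj}-a_{ii}$. The claim follows.
\end{proof}

\subsection{The normalised lift}

\begin{dfn}
Let $\sigma$ be a maximal cell, and let $g$ be a lift of $f_0$ to an open subset
of $\cX_N$ containing $O_\sigma$. The \emph{defects} of $g$ on $\sigma$ are
\[
c_\sigma\big(g^*(x_j/x_i)\big)\quad(i\in J_\sigma,\ j\in J\setminus\{i\}),
\qquad
\ell_\sigma\big(g^*(x_j/x_i)\big)\quad(i,j\in J_\sigma).
\]
A lift to all of $\cX_N$ is \emph{normalised} if its defects vanish on every
$\sigma$.
\end{dfn}

\begin{eg}
For a classical Tyurin degeneration a lift is a rational function $u=x_1/x_0$.
The conditions are $c(u)=0$ on components where $u$ is finite, $c(1/u)=0$ where
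$1/u$ is finite, and $\ell(u)=0$ where both are. These three conditions use up
the three parameters of $\mathrm{PGL}_2$.
\end{eg}

\begin{thm}\label{lift}
For each $N$ there is a unique normalised lift $f_N:\cX_N\to\PP$ of $f_0$.
Together they define a morphism $f:\mX\to\PP_R$.
\end{thm}

\begin{proof}
The map $f_0$ is normalised, and the reduction of a normalised lift is
normalised. So assume that $f_{N-1}$ is given, and let $\cT$ be the sheaf of its
local extensions to $\cX_N$. As $\PP$ is smooth and $\cX_N$ is flat over $R_N$,
this is an $\cE$-torsor, with action
\[
(g+\xi)^*u=g^*u+t^N\xi(u).
\]
For a cell $\tau$ let $\cI_\tau$ be the ideal of $\cX_\tau$ in $\cX_0$. Then
$\cT_\tau=\cT/\cI_\tau\cE$ is a torsor under $\cE|_{\cX_\tau}$.

\emph{On a component.} Let $\sigma$ be maximal. By Lemma~\ref{stratum},
$\cT_\sigma$ has a global section. Over $O_\sigma$ we have $\cT_\sigma=\cT$, so
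this section has defects. They lie in $t^N\kk$ because $f_{N-1}$ is normalised,
and the $\ell$-defects satisfy the relation in Lemma~\ref{stratum} because $\ell$
is additive. Adding $\xi\in H^0(\cX_\sigma,\cE)$ changes the defects by
$t^N(\alpha,\beta)$. Hence exactly one global section $g_\sigma$ of $\cT_\sigma$
has vanishing defects. This already proves uniqueness, since a section of $\cT$
is determined by its restriction to the dense open set $\bigcup O_\sigma$.

\emph{Across a divisor.} Let $\rho$ be a common facet of $\sigma_+$ and
$\sigma_-$. The images of $g_{\sigma_+}$ and $g_{\sigma_-}$ in $\cT_\rho$ differ
by some $\xi\in H^0(\cX_\rho,\cE)$. We claim that $\xi=0$. On the affine set
$U_\rho$, represent $g_{\sigma_\pm}$ by $g_\pm\in\cT(U_\rho)$. Then
$\delta=g_+-g_-\in\cE(U_\rho)$ restricts to $\xi$ on $O_\rho$. Let $u=x_j/x_i$
with $i\in J_\rho$ and $j\neq i$. The functions $g_\pm^*u$ are regular on
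$U_\rho$, and Lemma~\ref{invariance} gives
\[
0=c_{\sigma_+}(g_+^*u)-c_{\sigma_-}(g_-^*u)
=c_\rho\big(t^N\delta(u)\big)=t^N\alpha_{ji}(\xi).
\]
If also $j\in J_\rho$, then $g_\pm^*u\equiv z^{e_j-e_i}$ with
$e_j-e_i\in\Lambda_\rho$, and in the same way
\[
0=\ell_{\sigma_+}(g_+^*u)-\ell_{\sigma_-}(g_-^*u)
=c_\rho\big(t^N\delta\log u\big)=t^N\beta_{ji}(\xi).
\]
So $\xi=0$ by Lemma~\ref{stratum} for the cell $\rho$. We can therefore write
$\delta=\delta_++\delta_-$ with $\delta_\pm\in y_\pm\cE(U_\rho)$. The section
$g_+-\delta_-=g_-+\delta_+$ of $\cT$ over $U_\rho$ induces both $g_{\sigma_+}$ and
$g_{\sigma_-}$.

\emph{In codimension two.} These sections glue over $\bigcup U_\rho$, whose
complement has codimension at least two. The result extends over $\cX_0$, because
$\cX_0$ is Cohen-Macaulay and $\cT$ is locally isomorphic to a vector bundle.
This gives $f_N$.

The $f_N$ are compatible and $\mX$ is projective, so Grothendieck's existence
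theorem provides $f$.
\end{proof}

\section{Recognising the fibres}

\subsection{The general fibre}

Let $W$ be the open subset $x_0\cdots x_k\neq0$ of the formal completion of
$\mX$ along $\cX_0$. Its underlying set is the union of the $O_\tau$ with
$\tau\in\cP_I$. Consider
\[
u=(x_1/x_0,\dots,x_k/x_0):W\longrightarrow\GG_m^k.
\]
For $a\in\GG_m^k(\kk)$ the support of $u^{-1}(a)$ is a fibre of $f_0$, hence
closed in $\cX_0$. By the existence theorem, $u^{-1}(a)$ is the completion of a
closed subscheme $\frF_a\subset\mX$.

\begin{lem}\label{fibres}
For general $a$, the family $\frF_a\to\Spec R$ is a mirror for $\Sigma(\frD)$ in
the sense of Definition~\ref{mirror}.
\end{lem}

\begin{proof}
Let $\tau\in\cP_I$. A face $\omega\subset\tau$ lies in $\cP_I$ exactly when its
normal cone lies in $\Lambda_I^\perp$, and these cones form the normal fan of
$\bar\tau$. A splitting of $\Lambda_I\subset\Lambda_\tau$ thus identifies
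$\cX_\tau\cap W$ with $\GG_m^k\times\cX_{\bar\tau}$, and $u$ with the first
projection. The polarisations agree, since the support function of $\tau$
restricts on $\Lambda_I^\perp$ to that of $\bar\tau$. A change of splitting moves
the fibre over $a$ by a torus element. So the central fibre of $\frF_a$ consists
of the $\cX_{\bar\tau}$, attached along strata with some gluing data.

By generic smoothness, a general $a$ is a regular value of $u$ on each of the
finitely many smooth varieties $V\subset W$ occurring in (M2). Then $S_\tau$ cuts
an snc divisor on $O_{\bar\tau}$, and orders of vanishing along its branches are
unchanged. At a point $x\in\frF_a\cap O_\tau$ the functions $u_j-a_j$ restrict to
part of a coordinate system on $V$. We may therefore take them as
$w_1,\dots,w_k$, and obtain
\[
\widehat\cO_{\frF_a,x}\cong\kk[\![Q]\!][\![w_{k+1},\dots,w_d]\!]
\]
with the same monoid $Q$. So $\frF_a$ is flat over $R$, and its strata are glued
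with the same local structure as those of $\cX_0$. By Lemma~\ref{complexD} this
gives (M1) and (M2) for $\Sigma(\frD)$.

Finally the $u_j-a_j$ form a regular sequence, so they trivialise the normal
bundle of $\frF_a$. Its relative dualising sheaf is trivial by adjunction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $f$ from Theorem~\ref{lift}. Its image is integral and dominates $\Spec R$,
so is flat over $R$. The closed fibre of the image is supported on $f_0(\cX_0)$.
Hence $\dim Y=k$.

Let $a$ be general. The central fibre of $\frF_a$ is reduced and connected, so
$H^0(\frF_a,\cO)=R$. Thus all the $x_j/x_0$ are constant on $\frF_a$, and $f$
maps it to an $R$-point $y_a$. The completion of $f^{-1}(y_a)$ is contained in
$u^{-1}(a)$, so $f^{-1}(y_a)=\frF_a$. The points $y_a$ project onto a dense subset
of $\GG_m^k$, so they are dense in the $k$-dimensional variety $Y$. With
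Lemma~\ref{fibres} this proves (ii).

Being geometrically normal and connected of dimension $n-k$ is a constructible
condition on fibres. It holds over the $y_a$, hence for a general fibre. A
general fibre also has trivial normal bundle, so trivial canonical bundle. If
$\mX_\eta$ is smooth then it is smooth, by generic smoothness. This proves (i).
\end{proof}

\begin{rmk}\label{strict}
The central fibre of a toric degeneration is semi-log canonical, so $h^i(\cO)$ is
constant in the family~\cite[\S2.5]{KollarBook}. It equals the $i$th Betti number
of the intersection complex, or equally of its
dual~\cite[Proposition 2.37]{GS1}. The generic fibres of $\frF_a$ and of the
toric degeneration $\frD$ therefore have the same numbers $h^i(\cO)$. If one is
Calabi-Yau in the strict cohomological sense, so is the other.
\end{rmk}

\subsection{Twisting by gluing data}\label{twist}

The mirror log Calabi-Yau spaces are classified by the diagonalisable group $G$
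of lifted gluing data~\cite[Theorem 5.4]{GS1}. Assume $H^2(B,\QQ)=0$. Then
Theorem~\ref{GS} holds for twisted data too, and in a family over the identity
component $G^\circ$~\cite[Appendix A]{GHS}. The only change to the charts is that
the restriction maps in (W2) are composed with torus translations.

An element $s\in G$ twists each inclusion $\cX_\omega\subset\cX_\tau$ by some
$s_{\omega\tau}\in\Hom(\Lambda_\omega,\kk^\times)$. Evaluating on the vectors
$e_j-e_i$ gives a cocycle on the poset $\cP$ with values in the tori
$T_\omega=(\kk^\times)^{J_\omega}/\kk^\times$. We obtain a homomorphism of
algebraic groups
\[
o:G\longrightarrow H^1(\cP,T_\bullet).
\]
If $o(s)=1$, we can rescale the toric coordinates on the strata so that each
$s_{\omega\tau}$ fixes the monomials $z^{e_j-e_i}$ with $i,j\in J_\omega$. Then
the $f_\tau$ glue. Torus translations preserve $c$, so Lemma~\ref{invariance}
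still holds for $c$, and for $\ell$ on units congruent to these monomials. Nothing
more was used. Hence \emph{Theorem~\ref{main} holds for the mirror twisted by any
$s$ with $o(s)=1$}.

The target of $o$ is trivial if $H_2(B,\ZZ)=0$ and the posets
$\{\tau:j\in J_\tau\}$ are simply connected, by the long exact sequence for the
quotient $T_\bullet$. Without such assumptions on the components we have the
following.

\begin{prop}
Suppose that $H^1(B,\QQ)=H^2(B,\QQ)=0$. Then $o$ is trivial on $G^\circ$. So
Theorem~\ref{main} holds for all gluing data in $G^\circ$.
\end{prop}

\begin{proof}
It suffices to show that $do(\gamma)=0$ for every tangent vector $\gamma$ to $G$
at the identity. Such a vector gives a first order deformation $\mX_\epsilon$ of
$\mX$. Since $H^i(\cX_0,\cO)=H^i(B,\kk)$, the groups $H^1(\cO)$ and $H^2(\cO)$
vanish on $\mX$ and its fibres. In particular $L=f^*\cO(1)$ extends to
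$\mX_\epsilon$. We claim that its sections $x_j$ extend.

The obstructions lie in $H^1(\mX,L)$. The $x_j$ span $H^0(\cX_0,L)$, because they
span on each stratum and the posets $\{\tau:j\in J_\tau\}$ are connected. So
$H^0(\mX,L)\to H^0(\cX_0,L)$ is onto, and $H^1(\mX,L)$ has no $t$-torsion. We may
thus test the obstructions on the geometric generic fibre $X$, which we treat as
a complex variety by the Lefschetz principle.

Here we follow~\cite[\S2.1]{BDF}. The variety $X$ has quotient singularities in
codimension at least four~\cite[\S2.1]{GS2}. These are rigid~\cite{Schlessinger},
and projective orbifolds satisfy Hodge decomposition and hard
Lefschetz~\cite{Steenbrink}. So the deformation has a class
$\mu\in H^1(X,\Theta_X)=H^{n-1,1}(X)$. Let $E$ be the divisor of a general linear
combination of the $x_j$. The obstruction for this section maps, up to sign, to
$\mu|_E$ under the injection
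\[
H^1(X,L)\hookrightarrow H^1(E,L|_E)=H^{n-1,1}(E).
\]
By hard Lefschetz, $\mu|_E$ is the product of the polarisation with a unique
$\lambda\in H^{n-2,0}(E)$. By uniqueness $\lambda$ is monodromy invariant as $E$
moves. Pull back to a resolution $\tilde X$. The global invariant cycle
theorem~\cite[4.1.1]{Deligne} shows that $\lambda$ comes from a holomorphic form
on the universal divisor, which is a projective bundle over $\tilde X$. But
$h^{n-2,0}(\tilde X)=h^{n-2}(\cO_X)=h^2(\cO_X)=0$. So $\lambda=0$, and the claim
follows by linearity.

In particular $f_0$ extends to the central fibre of $\mX_\epsilon$. On $\cX_\tau$
the extension is $f_\tau+\epsilon\xi_\tau$, with $\xi_\tau$ as in~\eqref{euler}.
The differences $\xi_\omega-\xi_\tau|_{\cX_\omega}$ form the cocycle defining
$do(\gamma)$. The diagonal coefficients $(a_{jj})_{j\in J_\tau}$ of the $\xi_\tau$
exhibit it as a coboundary.
\end{proof}

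\end{document}
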